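\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the purity of matrix Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the purity theorem of Erd\'elyi, Sawin and T\'oth for matrix Kloosterman sums by a short induction on the size of the matrix. No perverse sheaves are used, and the only input about weights is Weil's theorem on the classical Kloosterman sum.
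\end{abstract}

\section{Introduction}

Let $\psi$ be a nontrivial additive character of a finite field $\F_q$, and put $\psi_m=\psi\circ\mathrm{Tr}_{\F_{q^m}|\F_q}$. Choose a prime $\ell\nmid q$ and an identification of $\Ql$ with $\mathbb C$. To a matrix $a\in M_n(\F_q)$ we attach the function $f_a(x)=\tr(ax+x^{-1})$ on $\GL_n$, the matrix Kloosterman sums
\[K(a,\F_{q^m})=\sum_{x\in\GL_n(\F_{q^m})}\psi_m(f_a(x)),\qquad K(a)=K(a,\F_q),\]
and the cohomology of the corresponding Artin--Schreier sheaf,
\[H^*(a)=H^*_c\bigl(\GL_{n,\Fbar},\mathcal L_\psi(f_a)\bigr).\]
(The substitution $x\mapsto x^{-1}$ shows that $\tr(ax^{-1}+x)$ gives the same groups.) Grothendieck's trace formula reads
\begin{equation}\label{eqtrace}
K(a,\F_{q^m})=\sum_i(-1)^i\tr\bigl(\mathrm{Frob}_q^m,H^i(a)\bigr).
\end{equation}

A number has \emph{weight} $w$ if it is algebraic and all its complex conjugates have absolute value $q^{w/2}$. Cohomology is \emph{pure of weight} $w$ if, for every $i$, the eigenvalues of the geometric Frobenius in degree $i$ have weight $i+w$.

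Erd\'elyi and T\'oth \cite{ET} bounded the sums $K(a)$, and showed that $H^*(a)$ is pure and lives in degree $n^2$ when $a$ is invertible with distinct eigenvalues. The general case is the main theorem of Erd\'elyi, Sawin and T\'oth \cite[Theorem 1]{EST}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{thmpurity}
If $0$ is a root of multiplicity $k\geq0$ of the characteristic polynomial of $a\in M_n(\F_q)$, then $H^*(a)$ is pure of weight $-k$.
\end{theorem}

In particular no eigenvalue cancels in \eqref{eqtrace}, so the degrees in which $H^*(a)$ is nonzero can be read off from the sums. This leads to the description of the purity locus \cite[Theorem 2]{EST}, which we also reprove.

\begin{theorem}\label{thmreg}
We have $H^i(a)=0$ for all $i\neq n^2$ exactly when $a$ has a single Jordan block for each of its nonzero eigenvalues in $\Fbar$.
\end{theorem}

For this the sums have to be evaluated. For $\alpha\in\F_q^*$ let $\lambda_\alpha,\mu_\alpha$ be the two Frobenius eigenvalues of the classical Kloosterman sum $K(\alpha)$, and put $\lambda_0=1$, $\mu_0=0$. Then $K(\alpha)=-\lambda_\alpha-\mu_\alpha$ for all $\alpha\in\F_q$. If $a$ acts on a vector space $M$ with eigenvalues $\alpha_1,\dots,\alpha_r\in\F_q$, listed with multiplicity, write $\lambda(M)=\prod_i\lambda_{\alpha_i}$ and $\mu(M)=\prod_i\mu_{\alpha_i}$.

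\begin{theorem}\label{thmformula}
If all eigenvalues of $a$ lie in $\F_q$, then
\[K(a)=(-1)^nq^{n(n-1)/2}\sum_U\lambda(U)\,\mu(V/U),\]
where $U$ runs over the subspaces of $V=\F_q^n$ with $aU\subset U$.
\end{theorem}

This is \cite[Theorem 3]{EST} combined with \cite[Theorems 1.1 and 1.2]{ET}. Zelingher \cite{Zel} has generalized the evaluation of the sums by means of the character theory of $\GL_n(\F_q)$.

\vspace{1em}

The proof of Theorem \ref{thmpurity} in \cite{EST}, the only earlier one known to us, lets $a$ vary. The Fourier--Deligne transform shows that the $H^*(a)$ are, up to shift, the stalks of an irreducible perverse sheaf. Over the regular semisimple matrices this sheaf is compared with a product of Kloosterman sheaves, using a formula of \cite{ET} and Chebotarev's theorem. Deligne's theory of weights and the decomposition theorem then make $H^*(a)$ a summand of the cohomology of the variety of $a$-stable flags, with Kloosterman coefficients. Finally Springer's purity theorem \cite{Spr84} is applied to that variety.

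We keep from \cite{EST} the idea of placing $H^*(a)$ inside a larger cohomology group which is visibly pure. The difference is that we fix $a$ and adjoin an eigenline of the \emph{summation variable} $x$. The pairs $(x,L)$ with $xL=L$ form a variety $Y$ which is proper and generically finite over $\GL_n$, so Poincar\'e duality alone embeds $H^*(a)$ in the cohomology of $Y$. The part of $Y$ above a line $L$ contributes nothing unless $L$ is also an eigenline of $a$, and in that case its contribution factors into those of matrices of sizes $1$ and $n-1$. The theorem follows by induction. The statements about perverse sheaves in \cite[Theorems 4 and 5]{EST} are neither used nor reproved.

The separate ingredients are classical. The variety $Y$ is a partial version of the Grothendieck--Springer resolution, and the duality argument is that of \cite[Proposition 1.2.4]{Kle}. The block computation \eqref{eqblock} is the one that makes the Fourier transform on a Lie algebra commute with parabolic induction (see \cite{Spr76,Let}); similar computations appear in \cite[Section 2]{ET}. The cells into which we cut the eigenlines of $a$ come from Spaltenstein's paving of Springer fibers \cite{Spa}.

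\vspace{1em}

Section \ref{sgeom} contains the complete proof of Theorem \ref{thmpurity}. Section \ref{scomb} is a supplement, in which Theorem \ref{thmformula} is proved by a direct count and Theorem \ref{thmreg} is deduced.

\section{Geometric arguments}\label{sgeom}

For a regular function $f$ on a variety $X$ over $\F_q$ write $H^*_c(X,f)=H^*_c(X_{\Fbar},\mathcal L_\psi(f))$. Restrictions and pullbacks of $f$ are again denoted by $f$. Note that vanishing cohomology is pure of every weight, and that replacing $\F_q$ by a finite extension does not affect purity. Besides Poincar\'e duality \cite[XVIII]{SGA4} we use the following standard facts, for which see \cite[XVII]{SGA4} and \cite[\S\S2 and 7]{Del}.

\begin{itemize}
\item[(A)] (K\"unneth formula.) $H^*_c(X\times X',f+f')=H^*_c(X,f)\otimes H^*_c(X',f')$. If the factors are pure of weights $w$ and $w'$, the product is pure of weight $w+w'$.

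\item[(B)] (Excision.) For $Z\subset X$ closed there is a long exact sequence
\[\cdots\to H^i_c(X\setminus Z,f)\to H^i_c(X,f)\to H^i_c(Z,f)\to\cdots.\]
Hence if $H^*_c(Z,f)$ and $H^*_c(X\setminus Z,f)$ are pure of weight $w$, so is $H^*_c(X,f)$.

\item[(C)] (Base change.) If $X\to S$ is a morphism and $H^*_c(X_s,f)=0$ for all $s\in S(\Fbar)$, then $H^*_c(X,f)=0$.

\item[(D)] (Affine space.) $H^*_c(\A^r,0)$ is $\Ql(-r)$ in degree $2r$, so it is pure of weight $0$. If $f$ is a nonzero linear form, then $H^*_c(\A^r,f)=0$.

\item[(E)] (Weil's theorem \cite{Weil}.) For $\alpha\in\F_q^*$ the cohomology $H^*(\alpha)=H^*_c(\Gm,\alpha t+t^{-1})$ lives in degree $1$ and has dimension $2$. Its Frobenius eigenvalues $\lambda_\alpha,\mu_\alpha$ have weight $1$, and $\lambda_\alpha\mu_\alpha=q$.
\end{itemize}

\begin{lemma}\label{leminj}
Let $\pi\colon Y\to X$ be a proper surjective morphism between smooth, geometrically connected varieties over $\F_q$ of the same dimension $d$. Then the Frobenius-equivariant map $\pi^*\colon H^i_c(X,f)\to H^i_c(Y,f)$ is injective.
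\end{lemma}

\begin{proof}
Let $\int_X\colon H^{2d}_c(X_{\Fbar},\Ql)\to\Ql(-d)$ be the trace map, and likewise for $Y$. If $\xi\in H^i_c(X,f)$ is nonzero, Poincar\'e duality gives a class $\eta\in H^{2d-i}(X_{\Fbar},\mathcal L_\psi(-f))$ with $\int_X\xi\cup\eta\neq0$. The morphism $\pi$ is generically finite, so
\[\int_Y\pi^*\xi\cup\pi^*\eta=\deg(\pi)\int_X\xi\cup\eta\neq0.\qedhere\]
\end{proof}

We need one matrix identity. Let $P_W\subset\GL_n$ be the stabilizer of a subspace $W$. In a basis that begins with a basis of $W$, write $x\in P_W$ and $a$ as
\[x=\begin{pmatrix}y&u\\0&z\end{pmatrix},\qquad a=\begin{pmatrix}a'&b\\c&a''\end{pmatrix}.\]
The diagonal blocks of $x^{-1}$ are $y^{-1}$ and $z^{-1}$, and therefore
\begin{equation}\label{eqblock}
f_a(x)=f_{a'}(y)+f_{a''}(z)+\tr(cu).
\end{equation}
The linear form $u\mapsto\tr(cu)$ is zero exactly when $c=0$, that is, when $aW\subset W$.

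\begin{proof}[Proof of Theorem \ref{thmpurity}]
We use induction on $n$. For $n=1$ and $a\neq0$ the theorem is (E). For $n=1$ and $a=0$, invert the variable and apply (B) and (D) to $\{0\}\subset\A^1$. This shows that $H^*(0)$ is $\Ql$ in degree $1$ with trivial Frobenius, which is pure of weight $-1$.

Let $n\geq2$. After enlarging $\F_q$ we may assume that it contains the eigenvalues of $a$. Consider
\[Y=\{(x,L)\in\GL_n\times\PP^{n-1}\mid xL=L\}\]
with its projections $\pi\colon Y\to\GL_n$ and $\rho\colon Y\to\PP^{n-1}$. The map $\rho$ is a locally trivial bundle with fibers $P_L\cong\Gm\times\GL_{n-1}\times\A^{n-1}$, so $Y$ is smooth and geometrically connected of dimension $n^2$. The map $\pi$ is proper, and it is surjective because every matrix over an algebraically closed field has an eigenline. By Lemma \ref{leminj} it suffices to show that $H^*_c(Y,f_a)$ is pure of weight $-k$. By (B) we may do this separately above the pieces of a stratification of $\PP^{n-1}$.

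\medskip
\emph{Lines that are not eigenlines of $a$.} These form an open set $\Omega$. For $L\in\Omega(\Fbar)$, the linear form in \eqref{eqblock} with $W=L$ is nonzero, so $H^*_c(P_L,f_a)=0$ by (A) and (D). Hence $H^*_c(\rho^{-1}(\Omega),f_a)=0$ by (C).

\medskip
\emph{Eigenlines of $a$.} The complement of $\Omega$ is the disjoint union of the projective spaces $\PP(\Ker(a-\alpha))$ over the eigenvalues $\alpha$. Fix $\alpha$ and a decomposition of $V=\F_q^n$ into Jordan blocks. Let $J_1,\dots,J_r$ be the blocks with eigenvalue $\alpha$, ordered so that $\dim J_1\geq\dots\geq\dim J_r$, and let $e_i\in J_i$ be an eigenvector. Then $\PP(\Ker(a-\alpha))$ is stratified by the cells
\[C_j=\PP\langle e_1,\dots,e_j\rangle\setminus\PP\langle e_1,\dots,e_{j-1}\rangle,\qquad 1\leq j\leq r.\]

Fix $j$ and put $L=\langle e_j\rangle$. For $i<j$ the block $J_i$ is at least as large as $J_j$, so there is a linear map $\phi_i\colon J_j\to J_i$ that commutes with $a$ and sends $e_j$ to $e_i$. Extend it to $V$ by zero on all blocks other than $J_j$. For $s\in\A^{j-1}$ the matrix $g_s=1+\sum_{i<j}s_i\phi_i$ commutes with $a$, has inverse $g_{-s}$, and sends $e_j$ to $e_j+\sum_{i<j}s_ie_i$. Thus
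\[\A^{j-1}\times P_L\to\rho^{-1}(C_j),\qquad(s,x)\mapsto(g_sxg_s^{-1},g_sL)\]
is an isomorphism, and $f_a(g_sxg_s^{-1})=f_a(x)$. Now \eqref{eqblock}, in which $W=L$ and $c=0$, and (A) give
\[H^*_c(\rho^{-1}(C_j),f_a)\cong H^*_c(\A^{j-1}\times\A^{n-1},0)\otimes H^*(\alpha)\otimes H^*(a''),\]
where $a''$ is the matrix of $a$ on $V/L$. By (D) and the induction hypothesis the three factors are pure. Their weights are $0,0,-k$ if $\alpha\neq0$, and $0,-1,-(k-1)$ if $\alpha=0$. In both cases the product is pure of weight $-k$.
\end{proof}

\section{Combinatorial arguments}\label{scomb}

As in \cite{EST}, we show that the two sides of Theorem \ref{thmformula} obey the same recursion. We use a coordinate-free form of the recursion of \cite{ET}, obtained by their method of averaging over a unipotent group. In this form the comparison needs no partitions and no $q$-binomial identities.

Assume that the eigenvalues of $a$ lie in $\F_q$. In this section ``invariant'' means $a$-invariant. If $a$ acts on a space $M$, write $K(M)$ for the Kloosterman sum of that operator, with the value $1$ on the zero space. Fix an eigenline $L=\langle v\rangle$ in $V=\F_q^n$ with eigenvalue $\alpha$, and put $N=a-\alpha$. Let $\mathcal W$ be the set of planes $W\supset L$ with $NW\subset L$. For $W\in\mathcal W$ set
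\[\varepsilon(W)=\begin{cases}q-1&\text{if }NW=0,\\-1&\text{if }NW=L.\end{cases}\]

\begin{lemma}\label{lemrec}
We have
\[K(V)=-q^{n-1}(\lambda_\alpha+\mu_\alpha)K(V/L)+q^{2n-3}\lambda_\alpha\mu_\alpha\sum_{W\in\mathcal W}\varepsilon(W)K(V/W).\]
\end{lemma}

\begin{proof}
If $\xi$ is a row vector with $\xi v=0$, then $1+v\xi$ has inverse $1-v\xi$, and
\[f_a((1+v\xi)x)=f_a(x)+\xi(\alpha xv-x^{-1}v).\]
Averaging over $\xi$ restricts the sum $K(V)$ to the $x$ with $\alpha xv-x^{-1}v\in L$. All $x\in P_L$ satisfy this condition, and by \eqref{eqblock} they contribute $q^{n-1}K(\alpha)K(V/L)$, which is the first term. If $\alpha=0$ there are no other $x$ and $\lambda_\alpha\mu_\alpha=0$, so we are done.

Let $\alpha\neq0$ and $xL\neq L$. The condition now reads $x^2v\in\alpha^{-1}v+\langle xv\rangle$. Equivalently, $x$ preserves the plane $W=\langle v,xv\rangle$ and $y=x|_W$ has determinant $-\alpha^{-1}$. So fix a plane $W\supset L$ and $y\in\GL(W)$ with $yL\neq L$ and $\det y=-\alpha^{-1}$, and sum over $u$ and $z$ in \eqref{eqblock}. The result is $0$ unless $W$ is invariant, and then it is
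\[q^{2n-4}\,\psi\bigl(\tr(N|_W\,y)\bigr)K(V/W),\]
because $\tr y^{-1}=\tr y/\det y=-\alpha\tr y$.

It remains to sum over $y$. In a basis of $W$ beginning with $v$ we have $N|_W=\left(\begin{smallmatrix}0&\beta\\0&\gamma\end{smallmatrix}\right)$ and $\tr(N|_W\,y)=\beta y_{21}+\gamma y_{22}$. The entries $y_{11},y_{22}\in\F_q$ and $y_{21}\in\F_q^*$ are free, and they determine $y_{12}$. Hence $\sum_y\psi(\beta y_{21}+\gamma y_{22})$ vanishes unless $\gamma=0$, that is, unless $W\in\mathcal W$, and then it equals $q^2\varepsilon(W)$. As $\lambda_\alpha\mu_\alpha=q$, this gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmformula}]
Put $F(V)=\sum_U\lambda(U)\mu(V/U)$. The theorem is trivial for $n=0$. By Lemma \ref{lemrec} and induction it suffices to prove
\begin{equation}\label{eqrec}
F(V)=(\lambda_\alpha+\mu_\alpha)F(V/L)+\lambda_\alpha\mu_\alpha\sum_{W\in\mathcal W}\varepsilon(W)F(V/W).
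\end{equation}
Group the invariant subspaces $U$ according to $M=U+L$. Either $U=M$, or $U$ is an invariant complement of $L$ in $M$. If $\nu(M)$ is the number of such complements, we get
\begin{equation}\label{eqgroup}
F(V)=\sum_{M}\bigl(\lambda_\alpha+\mu_\alpha\nu(M)\bigr)\lambda(M/L)\mu(V/M),
\end{equation}
where $M$ runs over the invariant subspaces containing $L$.

Let $d=\dim\Ker(N|_M)=\dim M/NM$. The invariant complements of $L$ are the kernels of the linear forms on $M$ that vanish on $NM$ and take the value $1$ at $v$. So $\nu(M)$ is $0$ if $v\in NM$ and $q^{d-1}$ otherwise. On the other hand, $M$ contains $(q^{d-1}-1)/(q-1)$ planes $W\supset L$ with $NW=0$. Those with $NW=L$ correspond to the solutions $w\in M/L$ of $Nw=v$, of which there are $q^{d-1}$ if $v\in NM$ and none otherwise. In both cases
\[\nu(M)=1+\sum_{W\in\mathcal W,\ W\subset M}\varepsilon(W).\]
Substitute this into \eqref{eqgroup}. Since $\lambda(M/L)=\lambda_\alpha\lambda(M/W)$ for each such $W$, we obtain \eqref{eqrec}.
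\end{proof}

\begin{proof}[Proof of Theorem \ref{thmreg}]
Enlarge $\F_q$ so that it contains the eigenvalues of $a$, and let $V_0=\Ker(a^n)$, of dimension $k$. Apply Theorem \ref{thmformula} over $\F_{q^m}$, where $\lambda_\alpha,\mu_\alpha$ become $\lambda_\alpha^m,\mu_\alpha^m$. Since $\mu_0=0$, only the invariant subspaces $U$ containing $V_0$ contribute to $K(a,\F_{q^m})$. Each of them contributes a term of absolute value $q^{m(n^2-k)/2}$.

Suppose that each nonzero eigenvalue has a single Jordan block. Then $V/V_0$ has finitely many invariant subspaces over $\Fbar$, all defined over $\F_q$. Thus $K(a,\F_{q^m})=(-1)^n\sum_U\theta_U^m$ for all $m$, with $|\theta_U|=q^{(n^2-k)/2}$. By Theorem \ref{thmpurity} the eigenvalues on $H^i(a)$ have absolute value $q^{(i-k)/2}$, so none cancels in \eqref{eqtrace}. The sequences $(\theta^m)_{m\geq1}$ for distinct $\theta\neq0$ are linearly independent, and it follows that $H^i(a)=0$ for $i\neq n^2$.

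Suppose instead that some nonzero eigenvalue has two or more Jordan blocks. It has more than $q^m$ eigenlines $L$ over $\F_{q^m}$, and each $U=V_0\oplus L$ contributes. By Dirichlet's approximation theorem there are infinitely many $m$ for which all the $\lambda_\alpha^m$ and $\mu_\alpha^m$ with $\alpha\neq0$ have argument in $[-1/n,1/n]$. For these $m$ every nonzero term $\lambda(U)\mu(V/U)$ has argument in $[-1,1]$, so
\[|K(a,\F_{q^m})|\geq\cos(1)\,q^m\,q^{m(n^2-k)/2}.\]
If $H^*(a)$ lived in degree $n^2$, then \eqref{eqtrace} and Theorem \ref{thmpurity} would bound the left side by $\dim H^{n^2}(a)\cdot q^{m(n^2-k)/2}$, a contradiction for large $m$.
\end{proof}

\end{document}
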